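\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]\setlength{\itemsep}{1ex}}{\end{enumerate}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vt}{\mathbf{t}}
\DeclareMathOperator{\BP}{BP}

\begin{document}

\title[A short proof of the local limit under macroscopic delays]{Network evolution with macroscopic delays:\\ a short proof of the local limit}
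\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In preferential attachment with macroscopic delay, each new vertex chooses its parent from an old copy of the network whose size is a random fraction of the present size. Banerjee, Bhamidi, Dey and Sakanaveeti showed that the local limit of this tree is described by a continuous-time branching process with memory. We give a short, elementary proof of their theorem, for all delay distributions and all affine parameters $\alpha\ge0$. We write the tree as a function of independent random variables. The probability of seeing a given fringe is then an explicit product, and Fatou's lemma identifies the limit. Changing one variable changes a fringe count by at most two, so the counts concentrate. As a by-product, fringe convergence holds almost surely, including in the condensation regime.
\end{abstract}

\maketitle
\tableofcontents

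\section{Introduction}\label{sec:intro}

In a preferential attachment network \cite{BA}, newcomers favor vertices that already have many neighbors. The classical rule uses up-to-date degrees, which a participant in a large distributed system may not know. Banerjee, Bhamidi, Dey and Sakanaveeti \cite{macro,meso} therefore introduced a model in which each newcomer applies the rule to an earlier state of the network. When the lag is comparable to the size of the network, the local geometry differs from that of the classical model. The main theorem of \cite{macro}, Theorem~4.1 there, identifies the new local limit. Our purpose is to give a simpler proof of that theorem.

\subsection{Network evolution with delay}

Fix $\alpha\ge0$ and a probability measure $\mu$ on $[0,1]$. Let $\xi,\xi_1,\xi_2,\dots$ be independent with law $\mu$, and put
\[
M_\ell=\max\{1,\lfloor(\ell-1)(1-\xi_\ell)\rfloor\},\qquad \ell\ge1.
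\]

\begin{defn}[Macroscopic delay model \cite{macro}]\label{def:model}
The tree $\cT(n)$ has vertex set $[n]=\{1,\dots,n\}$ and root $1$. Write $\deg(v,n)$ for the degree of $v$ in $\cT(n)$. For $\ell\ge2$, the tree $\cT(\ell)$ is obtained from $\cT(\ell-1)$ by giving vertex $\ell$ a parent. If $M_\ell=1$, the parent is the root. Otherwise, given $M_\ell$ and the past, the parent is $v\in[M_\ell]$ with probability proportional to $\deg(v,M_\ell)+\alpha$.
\end{defn}

In the notation of \cite{macro}, this is the model $\mathcal L(\beta,\mu,f)$ with $\beta=1$ and $f(k)=k+\alpha$.

\subsection{Rationale for the paper and overview of the proof}

The theorem has three parts. For each, we describe the argument of \cite{macro} and what replaces it.

\begin{enumeratea}
\item \textbf{The fringe limit.} The original proof establishes joint weak convergence of an infinite array of logarithmic inter-arrival times. This takes three successive approximations with uniform error bounds, a nonlinear change of variables, an estimate on the set where arrival times collide, and a continuous mapping argument to return to trees. We compute directly the probability that the whole fringe is one given labelled tree. After scaling, its pointwise limit is the density of the limiting tree. Fatou's lemma gives a lower bound for each shape, and lower bounds suffice because the total mass is one. No estimate has to be uniform in the labels.

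\item \textbf{The mean degree.} In \cite{macro} this comes from a dual branching process with immigration and a renewal equation. We integrate the hazard rate against $e^{-s}$ and solve one linear equation.

\item \textbf{From expectations to a law of large numbers.} The original proof invokes Aldous's results on extremal fringe distributions, which require that no mass escape to the root. We use the bounded differences inequality, which applies to every $\mu$ and gives almost sure convergence. Extended fringes are then counted by an exact identity.
\end{enumeratea}

Apart from basic measure-theoretic probability, the bounded differences inequality is the only result that we use without proof.

\subsection{Organization of the paper}

Section~\ref{sec:local} fixes the notions of convergence, and Section~\ref{sec:limit} constructs the limit and computes its density. The theorem and a discussion of earlier work are in Section~\ref{sec:main}. Section~\ref{sec:proofs} proves the theorem, and Section~\ref{sec:conc} comments on the scope of the method.

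\section{Local weak convergence and {\tt sin}-trees}\label{sec:local}

\subsection{Notation and two standard tools}

For measures $p,p'$ on a countable set, let $\|p-p'\|=\sum_i|p(i)-p'(i)|$. We need the following form of Scheff\'e's lemma.

\begin{lem}\label{lem:scheffe}
Let $p$ be a probability measure on a countable set, and let $p_n$ be measures of mass at most one. If $\liminf_n p_n(i)\ge p(i)$ for every $i$, then $\|p_n-p\|\to0$.
\end{lem}

\begin{proof}
We have $\|p_n-p\|\le2\sum_i(p(i)-p_n(i))^+$. The $i$th term is at most $p(i)$ and tends to zero, so dominated convergence applies.
\end{proof}

The second tool is McDiarmid's bounded differences inequality \cite{McD}. Suppose that $Z$ is a function of at most $n$ independent random variables, and that altering any one of them changes $Z$ by at most $b$. Then
\begin{equation}\label{eq:mcd}
\pr(|Z-\E Z|\ge z)\le2\exp\bigl(-2z^2/(nb^2)\bigr),\qquad z>0.
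\end{equation}

\subsection{Fringe decomposition and convergence}

These notions are due to Aldous \cite{Aldous}. The \emph{shape} of a finite rooted tree is its class under root-preserving isomorphism, and $\bT$ is the countable set of shapes. The \emph{fringe} of a vertex $v$ is the subtree formed by $v$ and its descendants, rooted at $v$. For $\vs,\vt\in\bT$, let $Q(\vs,\vt)$ be the number of children of the root of $\vs$ whose fringe has shape $\vt$.

If $v$ has depth at least $k$, its \emph{extended fringe} $F_k(v)=(\vt_0,\dots,\vt_k)$ lists the shapes of the fringes of $v$, of its parent, and so on up to its $k$th ancestor. An infinite sequence $(\vt_0,\vt_1,\dots)$ with all $Q(\vt_i,\vt_{i-1})\ge1$ encodes in the same way a tree with a single infinite path, called a {\tt sin}-tree. Let $Z_\vt(n)$ be the number of vertices of $\cT(n)$ whose fringe has shape $\vt$, and set
\[
\fP_n^k=\frac1n\sum_{v\in\cT(n):\ \mathrm{depth}(v)\ge k}\delta_{F_k(v)},
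\qquad\text{so that}\quad \fP_n^0(\vt)=\frac{Z_\vt(n)}{n}.
\]

A probability measure $\varpi$ on $\bT$ is a \emph{fringe distribution} if $\sum_\vs\varpi(\vs)Q(\vs,\vt)=\varpi(\vt)$ for all $\vt$. In that case define
\begin{equation}\label{eq:sin}
\varpi^k(\vt_0,\dots,\vt_k)=\varpi(\vt_k)\prod_{i=1}^kQ(\vt_i,\vt_{i-1}),\qquad k\ge0.
\end{equation}
Summing $\varpi^k$ over $\vt_k$ gives $\varpi^{k-1}$. Thus the $\varpi^k$ are consistent probability measures, and they determine the law of a unique random {\tt sin}-tree. It is called \emph{the {\tt sin}-tree with fringe distribution $\varpi$}.

\begin{defn}[Modes of convergence]\label{def:conv}
The trees $\cT(n)$ converge
\begin{enumeratea}
\item to $\varpi$ in the \emph{expected fringe sense} if $\|\E\fP_n^0-\varpi\|\to0$;
\item to $\varpi$ \emph{almost surely in the fringe sense} if $\|\fP_n^0-\varpi\|\to0$ a.s.;
\item to the {\tt sin}-tree with fringe distribution $\varpi$ \emph{almost surely in the extended fringe sense} if $\|\fP_n^k-\varpi^k\|\to0$ a.s.\ for every $k\ge0$.
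\end{enumeratea}
\end{defn}

\begin{rem}
These modes imply the corresponding ones in \cite{macro}, which use the weak topology and convergence in probability. There the extended fringe is recorded through $\vt_0$ and the successive differences $\vt_i\setminus\vt_{i-1}$, which is a bijective recoding of ours. Vertices of depth less than $k$ are also included there, but under (c) their proportion tends to zero.
\end{rem}

\section{Limit objects for macroscopic delays}\label{sec:limit}

\subsection{The branching process with memory}

Let $\eta=-\log(1-\xi)\in[0,\infty]$, and put
\[
q=\pr(\eta<\infty)=\pr(\xi<1),\qquad h(s)=\frac{\E[e^\eta;\ \eta<s]}{2+\alpha}.
\]
Thus $0\le h(s)\le e^s$, and $h(s)=0$ for $s\le0$. Starting from $\sigma_0=0$, define random times $\sigma_1,\sigma_2,\dots$ in $(0,\infty]$ by giving $\sigma_{i+1}$ the conditional hazard rate
\begin{equation}\label{eq:hazard}
\lambda_i(s)=(1+\alpha)h(s)+\sum_{j=1}^ih(s-\sigma_j)
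\end{equation}
after time $\sigma_i$. That is, $\pr(\sigma_{i+1}>s\mid\sigma_1,\dots,\sigma_i)=\exp(-\int_{\sigma_i}^s\lambda_i)$ for $s\ge\sigma_i$, and $\sigma_{i+1}=\infty$ if $\sigma_i=\infty$. Let $\lambda_\infty$ be given by \eqref{eq:hazard} with the sum taken over all $j\ge1$. It agrees with $\lambda_i$ up to time $\sigma_{i+1}$.

This is the point process of \cite[Section 3.2]{macro}. The hazard rate is defined there, in the variable $s-\sigma_i$, as
\[
\sum_{j=1}^i(j+\alpha)\bigl[h(s-\sigma_{j-1})-h(s-\sigma_j)\bigr]+(i+1+\alpha)h(s-\sigma_i).
\]
As noted there, collecting the coefficient of each $h(s-\sigma_j)$ gives \eqref{eq:hazard}. Using $\eta\le s$ in place of $\eta<s$ would change $h$ at only countably many points, and so would give the same process.

\begin{defn}[Limit fringe \cite{macro}]\label{def:bp}
Let $\BP(t)$ be the family tree at time $t$ of a population that starts from one individual at time $0$, and in which individuals have children at ages given by independent copies of $(\sigma_j)_{j\ge1}$. Let $T_1$ be an independent exponential variable of rate one. From now on, $\varpi(\vt)$ denotes the probability that $\BP(T_1)$ has shape $\vt$.
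\end{defn}

\begin{lem}\label{lem:mean}
The expected number of children of the root of $\BP(T_1)$ is
\[
\nu=\frac{(1+\alpha)q}{2+\alpha-q}\le1.
\]
Moreover, $\BP(T_1)$ is a.s.\ finite, so $\varpi$ is a probability measure on $\bT$.
\end{lem}

\begin{proof}
The expected number of children is $\nu=\sum_{j\ge1}\pr(\sigma_j\le T_1)=\sum_{j\ge1}\E e^{-\sigma_j}$. Let $\nu_K$ be the sum of the first $K$ terms. A density is the hazard rate times the survival probability, so $\E e^{-\sigma_{i+1}}=\E\int_{\sigma_i}^{\sigma_{i+1}}e^{-s}\lambda_i(s)\,ds$. Summing over $i<K$ gives
\begin{equation}\label{eq:nuK}
\nu_K=\E\int_0^{\sigma_K}e^{-s}\lambda_\infty(s)\,ds\le\E\int_0^\infty e^{-s}\lambda_K(s)\,ds=c\,(1+\alpha+\nu_K),
\end{equation}
where $c=\int_0^\infty e^{-s}h(s)\,ds=q/(2+\alpha)\le1/2$ by Fubini's theorem. Since $\nu_K$ is finite, it follows that $\nu_K\le1+\alpha$. Hence $\nu<\infty$, and so $\sigma_K\to\infty$ a.s. Monotone convergence in the first equality of \eqref{eq:nuK} now yields $\nu=c(1+\alpha+\nu)$, which is the stated formula.

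As $\nu\le1$ and $\sigma_1>0$, we have $\nu':=\sum_{j\ge1}\E e^{-2\sigma_j}<1$. Let $b(v)$ be the birth time of individual $v$. Summing over generations gives $\E\sum_ve^{-2b(v)}=\sum_{r\ge0}(\nu')^r<\infty$. So a.s.\ only finitely many individuals are born by any finite time.
\end{proof}

\subsection{Alternate description of the limit using labelled trees}

A \emph{labelled tree} $S$ is a finite rooted tree whose vertices are distinct positive real numbers, each child being larger than its parent. Let $S^\circ$ be the set of non-root vertices, and let $u^-$ be the parent of $u\in S^\circ$. Given a function $\kappa$ of two variables, set
\begin{equation}\label{eq:Lambda}
\Lambda_S^\kappa(v,y)=(1+\alpha)\kappa(v,y)+\sum_{u\in S^\circ:\,u^-=v}\kappa(u,y),
\qquad
\Lambda_S^\kappa(y)=\sum_{v\in S}\Lambda_S^\kappa(v,y).
\end{equation}
The function $\kappa$ that describes the limit is
\begin{equation}\label{eq:g}
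g(x,y)=\frac{h(\log(y/x))}{y}=\E\left[\frac{1}{(2+\alpha)\,y(1-\xi)};\ y(1-\xi)>x\right].
\end{equation}
It vanishes when $y\le x$.

Let $\cS_\vt$ be the set of labelled trees of shape $\vt$ with vertices in $(0,1]$. Such a tree is specified by its vertices $x_0<\dots<x_k$ and by one of finitely many patterns saying which $x_i$ is the parent of each $x_j$. We write $dS$ for Lebesgue measure on the vertices times counting measure on the patterns.

\begin{lem}\label{lem:density}
For every $\vt\in\bT$ we have $\varpi(\vt)=\int_{\cS_\vt}\phi(S)\,dS$, where
\begin{equation}\label{eq:phi}
\phi(S)=\prod_{u\in S^\circ}\Lambda_S^g(u^-,u)\cdot\exp\left(-\int_0^1\Lambda_S^g(y)\,dy\right).
\end{equation}
\end{lem}

\begin{proof}
Replace time $s$ by $y=e^{s-T_1}$, and label each individual by its birth time on this clock. The root has label $e^{-T_1}$, which is uniform on $(0,1)$, and $\BP(T_1)$ consists of the individuals with label at most $1$. Condition on the label of the root.

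Individual $v$ has age $\log(y/v)$ at time $y$, and $ds=dy/y$. By \eqref{eq:hazard}, its hazard rate of giving birth at time $y$ is therefore $(1+\alpha)g(v,y)+\sum_ug(u,y)$, where $u$ ranges over its earlier children. Later children may be included in the sum, since they contribute zero. Now multiply the conditional densities of its successive births by the probability of no further birth up to time $1$. This shows that the density for $v$ to have exactly the children that it has in $S$ is
\[
\prod_{u:\,u^-=v}\Lambda_S^g(v,u)\cdot\exp\left(-\int_0^1\Lambda_S^g(v,y)\,dy\right).
\]
Individuals reproduce independently, so these conditional densities multiply, from the root downwards, to give \eqref{eq:phi}. Ties between labels have probability zero because the labels have a joint density.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Formal statement of results}

Let $N_k(n)$ be the number of vertices of degree $k$ in $\cT(n)$.

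\begin{thm}[Local limit under macroscopic delays]\label{thm:main}
Let $\alpha\ge0$, let $\mu$ be any probability measure on $[0,1]$, and let $\varpi$ be as in Definition~\ref{def:bp}.
\begin{enumeratea}
\item The trees $\cT(n)$ converge to $\varpi$ in the expected fringe sense, and also almost surely in the fringe sense. In particular, for each $k\ge1$,
\[
\frac{N_k(n)}{n}\longrightarrow p(k):=\pr(\sigma_{k-1}\le T_1<\sigma_k)
\]
in expectation and almost surely.
\item A random variable $D$ with mass function $p$ has mean
\[
\E D=\frac{2+\alpha+\alpha\,\pr(\eta<\infty)}{2+\alpha-\pr(\eta<\infty)}.
\]
\item If $\pr(\xi=1)=0$, then $\varpi$ is a fringe distribution, and $\cT(n)$ converges almost surely in the extended fringe sense to the {\tt sin}-tree with fringe distribution $\varpi$.
\end{enumeratea}
\end{thm}

\begin{rem}
This contains all of \cite[Theorem 4.1]{macro}, where (a) is stated in expectation and (c) in probability. In the condensation regime $\pr(\xi=1)>0$, that theorem gives convergence of expectations only.
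\end{rem}

\subsection{Related work}

The model, the limit and the theorem are due to Banerjee, Bhamidi, Dey and Sakanaveeti \cite{macro}, and theirs is the only earlier proof that we know. Their argument also begins with a product of one-step probabilities, for a different event, and compares it with an exponential. For fringe limits without delay, see Aldous \cite{Aldous}, Rudas, T\'oth and Valk\'o \cite{RTV}, and the survey \cite{HJ}. Limits of a similar form have recently been obtained for trees with limited memory \cite{limited} and with self-reinforcement \cite{self}. The rate \eqref{eq:hazard} is that of a linear self-exciting process in the sense of Hawkes \cite{Hawkes}.

Our ingredients have precedents. Generating affine preferential attachment by picking a vertex and possibly passing to its parent is the redirection rule of Krapivsky and Redner \cite{KR}. A delayed version with $\alpha=0$ is used in \cite[Section 5.5]{macro} to study the root degree, and the edge branching process of \cite[Section 3.3]{macro} is its continuous counterpart. Marking a neighborhood by rescaled arrival times and working with its density is familiar from \cite{BBCS,GHHR}. Concentration through bounded differences was used for degree counts by Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST}. The passage from fringes to extended fringes in Section~\ref{sec:bc} is Aldous's idea \cite{Aldous}; we include its short proof.

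\section{Proofs}\label{sec:proofs}

Section~\ref{sec:a} reduces part (a) to two propositions. Both follow from the construction in Section~\ref{sec:pointers}, and they are proved in Sections~\ref{sec:lower} and~\ref{sec:concentration}. Section~\ref{sec:bc} treats parts (b) and (c).

\subsection{Proof of fringe convergence: Theorem~\ref{thm:main}(a)}\label{sec:a}

\begin{prop}\label{prop:lower}
For every $\vt\in\bT$, we have $\liminf_n\E Z_\vt(n)/n\ge\varpi(\vt)$.
\end{prop}

\begin{prop}\label{prop:conc}
For all $\vt\in\bT$, $n\ge1$ and $z>0$,
\[
\pr\bigl(|Z_\vt(n)-\E Z_\vt(n)|\ge z\bigr)\le2e^{-z^2/(2n)}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:mean}, $\varpi$ has mass one. So Proposition~\ref{prop:lower} and Lemma~\ref{lem:scheffe} give $\|\E\fP_n^0-\varpi\|\to0$. Proposition~\ref{prop:conc} with $z=n^{2/3}$ and the Borel--Cantelli lemma then show that a.s.\ $\fP_n^0(\vt)\to\varpi(\vt)$ for all $\vt$. By Lemma~\ref{lem:scheffe} again, $\|\fP_n^0-\varpi\|\to0$ a.s.

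Let $A_k$ be the set of shapes whose root has $k-1$ children. A vertex other than $1$ has degree $k$ exactly when the shape of its fringe is in $A_k$. Hence $|N_k(n)/n-\fP_n^0(A_k)|\le1/n$. Since $\varpi(A_k)=p(k)$, the statement about degrees follows.
\end{proof}

\subsection{A construction from independent pointers}\label{sec:pointers}

A \emph{pointer} is one of the symbols $1,2,3,\dots$ or $2^\uparrow,3^\uparrow,\dots$. The pointer $u$ leads to vertex $u$, and the pointer $u^\uparrow$ leads to the parent of $u$. Both have \emph{index} $u$. Give weight $\alpha$ to the pointer $1$, weight $1+\alpha$ to each pointer $u\ge2$, and weight $1$ to each pointer $u^\uparrow$.

\begin{constr}\label{constr}
Independently for each $\ell\ge2$, sample $M_\ell$ and then a pointer $X_\ell$ of index at most $M_\ell$, with probability proportional to its weight. If $M_\ell=1$, take $X_\ell=1$. For $\ell=2,3,\dots$ in turn, attach $\ell$ to the vertex to which $X_\ell$ leads.
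\end{constr}

For $m\ge2$ and $v\le m$, the pointers of index at most $m$ that lead to $v$ are $v$ itself and $u^\uparrow$ for each child $u\le m$ of $v$. Their weights add up to $\deg(v,m)+\alpha$. The construction therefore produces the process of Definition~\ref{def:model}.

The total weight of the pointers of index at most $m$ is $w(m)=(2+\alpha)m-2$, and $w(m)\ge m$ for $m\ge2$. Hence, for $u\ge2$,
\begin{equation}\label{eq:a}
\pr(X_\ell=u^\uparrow)=a(u,\ell),\qquad\pr(X_\ell=u)=(1+\alpha)a(u,\ell),
\end{equation}
where
\[
a(u,\ell):=\E\left[\frac1{w(M_\ell)};\ M_\ell\ge u\right],\qquad u\ge2,\ \ell\ge1.
\]
Note that $a(u,\ell)=0$ for $\ell\le u$.

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

\noindent\textbf{Step 1: an exact formula.}
Let $S$ be a labelled tree with vertices in $\{2,\dots,n\}$, and let $P_n(S)$ be the probability that $S$, with its labels, is a fringe of $\cT(n)$. We claim that
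\begin{equation}\label{eq:exact}
P_n(S)=\prod_{u\in S^\circ}\Lambda_S^a(u^-,u)\cdot\prod_{\ell\in[n]\setminus S}\bigl(1-\Lambda_S^a(\ell)\bigr).
\end{equation}

For $v\in S$, let $B(v)=\{v\}\cup\{u^\uparrow:u\in S^\circ,\ u^-=v\}$. These sets of pointers are deterministic and disjoint, and $\pr(X_\ell\in B(v))=\Lambda_S^a(v,\ell)$ by \eqref{eq:a}. Let $H_\ell$ be the event that every $v\in S$ has the same children among $1,\dots,\ell$ in $\cT(n)$ as in $S$. Then $H_1$ always holds, and $P_n(S)=\pr(H_n)$.

On $H_{\ell-1}$, a pointer of index less than $\ell$ leads to $v\in S$ exactly when it lies in $B(v)$. So $H_\ell$ is the intersection of $H_{\ell-1}$ with
\[
\{X_\ell\in B(\ell^-)\}\quad\text{if }\ell\in S^\circ,
\qquad\qquad
\Bigl\{X_\ell\notin\bigcup_{v\in S}B(v)\Bigr\}\quad\text{if }\ell\notin S,
\]
and $H_\ell=H_{\ell-1}$ if $\ell$ is the root of $S$. Independence of the $X_\ell$ gives \eqref{eq:exact}, in which the factor for $\ell=1$ equals one.

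\medskip
\noindent\textbf{Step 2: the pointwise limit.}
For $x\in(0,1]$ write $\hat x=\lceil nx\rceil$. Fix $x,y\in(0,1]$ and take $n>1/x$. If $M_{\hat y}$ is computed from the same delay $\xi$ for all $n$, then $M_{\hat y}/n\to y(1-\xi)$. Also $n/w(M_{\hat y})\le1/x$ whenever $M_{\hat y}\ge\hat x$. So bounded convergence and \eqref{eq:g} give
\begin{equation}\label{eq:kernel}
n\,a(\hat x,\hat y)\le\frac1x,
\qquad\text{and}\qquad
n\,a(\hat x,\hat y)\to g(x,y)\quad\text{if }\pr(1-\xi=x/y)=0.
\end{equation}

Let $\vt$ have $k+1$ vertices. Fix $S\in\cS_\vt$ such that no ratio of two distinct vertices is an atom of the law of $1-\xi$. There are only countably many atoms, so this excludes a set of $dS$-measure zero. Let $\hat S$ be obtained from $S$ by replacing each vertex $x$ by $\hat x$. For large $n$, it is a labelled tree with vertices in $\{2,\dots,n\}$.

Apply \eqref{eq:exact} to $\hat S$. By \eqref{eq:kernel}, each of the $k$ factors in the first product, multiplied by $n$, converges to the corresponding factor in \eqref{eq:phi}. (The diagonal terms $a(\hat u,\hat u)$ and $g(u,u)$ are both zero.) Moreover, $\max_\ell\Lambda_{\hat S}^a(\ell)=O(1/n)$, with a constant depending on $S$ and $\alpha$. The logarithm of the second product is therefore
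\[
-\sum_{\ell=1}^n\Lambda_{\hat S}^a(\ell)+O(1/n)
=-\int_0^1n\,\Lambda_{\hat S}^a(\hat y)\,dy+O(1/n)
\longrightarrow-\int_0^1\Lambda_S^g(y)\,dy,
\]
by \eqref{eq:kernel} and bounded convergence. Thus $n^kP_n(\hat S)\to\phi(S)$ for almost every $S\in\cS_\vt$.

\medskip
\noindent\textbf{Step 3: Fatou's lemma.}
Set $P_n(\hat S)=0$ if two rounded vertices coincide or one of them equals $1$. Let $R$ range over the labelled trees of shape $\vt$ with vertices in $\{2,\dots,n\}$. Each set $\{S:\hat S=R\}$ is a cube of volume $n^{-k-1}$, so
\[
\frac{\E Z_\vt(n)}{n}\ge\frac1n\sum_RP_n(R)=\int_{\cS_\vt}n^kP_n(\hat S)\,dS.
\]
By Step 2, Fatou's lemma and Lemma~\ref{lem:density}, the lower limit of the right side is at least $\varpi(\vt)$.\qed

\subsection{Proof of Proposition~\ref{prop:conc}}\label{sec:concentration}

The count $Z_\vt(n)$ is a function of $X_2,\dots,X_n$. By \eqref{eq:mcd}, it suffices to show that altering one pointer $X_\ell$ changes it by at most $2$.

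Suppose that the alteration changes the parent of $\ell$ from $v$ to $v'$. Then every vertex $u$ either keeps its parent or has its parent changed from $v$ to $v'$. This is clear for $u\le\ell$. For $u>\ell$ it follows by induction, because $X_u$ either names the parent of $u$ or copies the parent of an earlier vertex.

Hence every vertex other than $v$ and $v'$ keeps its set of children, and every fringe containing neither $v$ nor $v'$ is unchanged. Distinct fringes of the same size are disjoint, so at most two fringes of shape $\vt$ contain $v$ or $v'$. Thus $Z_\vt(n)$ decreases by at most $2$. By symmetry, it increases by at most $2$.\qed

\subsection{Proofs of Theorem~\ref{thm:main}(b) and (c)}\label{sec:bc}

The variable $D-1$ is distributed as the number of children of the root of $\BP(T_1)$. Lemma~\ref{lem:mean} gives $\E D=1+\nu=(2+\alpha+\alpha q)/(2+\alpha-q)$, which is (b).

For (c), assume $q=1$, so that $\nu=1$. The sum $\sum_\vs Z_\vs(n)Q(\vs,\vt)$ counts the non-root vertices whose fringe has shape $\vt$, so it is at most $Z_\vt(n)$. Dividing by $n$ and using (a) and Fatou's lemma, we obtain
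\[
\sum_\vs\varpi(\vs)Q(\vs,\vt)\le\varpi(\vt),\qquad\vt\in\bT.
\]
Summed over $\vt$, the left side is $\nu=1$ and the right side is $1$. Equality therefore holds for every $\vt$, and $\varpi$ is a fringe distribution.

To find a vertex with extended fringe $(\vt_0,\dots,\vt_k)$, choose its $k$th ancestor and then descend one generation at a time. Counting the choices gives
\[
\fP_n^k(\vt_0,\dots,\vt_k)=\frac{Z_{\vt_k}(n)}{n}\prod_{i=1}^kQ(\vt_i,\vt_{i-1}).
\]
By (a) and \eqref{eq:sin}, $\fP_n^k$ a.s.\ converges pointwise to the probability measure $\varpi^k$. Lemma~\ref{lem:scheffe} completes the proof.\qed

\section{Conclusion}\label{sec:conc}

We close with three comments on the scope of the argument.

\begin{enumeratea}
\item \textbf{Delays that are not identically distributed.} The formula for $M_\ell$ was needed only for the limit in \eqref{eq:kernel}. By Skorokhod's representation theorem, that limit holds whenever $M_\ell/\ell$ converges in distribution to $1-\xi$. Theorem~\ref{thm:main} is therefore valid for any independent snapshot sizes $M_\ell\in[\ell-1]$, $\ell\ge2$, with this property.

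\item \textbf{Mesoscopic regime.} In \cite{meso}, the lag at time $n$ is $n^\beta$ times a finite random variable with a fixed law, where $\beta<1$. Then $M_\ell/\ell\to1$ in probability. By the previous comment, the affine model converges almost surely in the extended fringe sense to the same limit as without delay, whatever the law of the lag. The local limit theorem of \cite{meso} imposes a condition on that law, but it also covers sublinear attachment functions.

\item \textbf{Other attachment functions and global functionals.} Construction~\ref{constr} relies on the attachment function being affine, and our proof does not extend as it stands to other functions. We have also not revisited the separate theorems of \cite{macro} on tail exponents and on the root degree.
\end{enumeratea}

\end{document}
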